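\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\newcommand\BeginSteps{\setcounter{step}{0}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\HH}{H}
\newcommand{\Torelli}{\mathcal{I}}
\newcommand{\Moduli}{\mathcal{M}}
\newcommand{\PPAV}{\mathcal{A}}
\newcommand{\Fun}{\mathcal{F}}
\newcommand{\oM}{\overline{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

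\title{The Picard group of the moduli space of curves with level structures in every genus at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the integral Picard group of the moduli space of $n$-pointed genus $g$ curves with level $L$ structures for all $g\geq 3$, $n\geq 0$, and $L\geq 2$. Putman treated the case where $g\geq 5$, $n=0$, and $4\nmid L$. Our bound on the genus is sharp. The main step is to prove that the second rational cohomology group of the level $L$ mapping class group is one-dimensional in genus $3$. We also find exactly which roots the Hodge class has.
\end{abstract}

\section{Introduction}

Write $\Moduli_g^n$ for the moduli orbifold of genus $g$ Riemann surfaces with $n$ ordered marked points. Its fundamental group is the pure {\em mapping class group} $\Mod_g^n$ of a closed oriented surface $\Sigma_g$ with $n$ marked points. We drop $n$ from the notation when it is $0$. The {\em Picard group} $\Pic(\Moduli_g^n)$ of algebraic line bundles contains the determinant $\lambda$ of the Hodge bundle and the cotangent lines $\psi_1,\ldots,\psi_n$ at the marked points. By work of Mumford \cite{Mumford}, Harer \cite{HarerSecond}, and Arbarello--Cornalba \cite{ACPicard}, these form a basis when $g\geq 3$.

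\paragraph{Level structures.}
A finite-index subgroup $\Gamma<\Mod_g^n$ determines a finite cover $\Moduli(\Gamma)$ of $\Moduli_g^n$. We consider those $\Gamma$ that contain the {\em Torelli group} $\Torelli_g^n$, the kernel of the action on $\HH_1(\Sigma_g;\Z)$. The basic example is the {\em level $L$ subgroup} $\Mod_g^n(L)$, the kernel of the action on $\HH_1(\Sigma_g;\Z/L)$. Its image in $\Sp_{2g}(\Z)$ is the congruence subgroup $\Sp_{2g}(\Z,L)$, and its cover $\Moduli_g^n(L)$ is the {\em moduli space of curves with level $L$ structures}.

\paragraph{Picard groups.}
Hain \cite{HainTorelli} proved that $\Pic(\Moduli_g(L))$ is finitely generated for $g\geq 3$. Answering a question of Hain, Putman \cite{PutmanSecond} showed that it has rank $1$ for $g\geq 5$. He then proved that $\Pic(\Moduli_g(L))\cong\HH^2(\Mod_g(L);\Z)$ when $g\geq 5$ and $4\nmid L$, and calculated this group \cite{PutmanPicard}. Our first theorem holds in the whole range of Hain's result.

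\begin{maintheorem}
\label{theorem:picard}
For $g\geq 3$ and $n\geq 0$, let $\Gamma$ be a finite-index subgroup of $\Mod_g^n$ containing $\Torelli_g^n$. Then the first Chern class gives an isomorphism
$$\Pic(\Moduli(\Gamma))\cong\HH^2(\Gamma;\Z)\cong\Z^{n+1}\oplus\Hom(\HH_1(\Gamma;\Z),\C^{\ast}),$$
and the last summand is finite.
\end{maintheorem}

\begin{remark}
The condition $g\geq 3$ cannot be weakened. The coarse space of $\Moduli_2(2)$ is the moduli space of six ordered points on $\mathbb{P}^1$. This is Zariski open in $\C^3$ and has Poincar\'e polynomial $(1+2t)(1+3t)(1+4t)$. So $\Pic(\Moduli_2(2))$ is torsion, while $\HH^2(\Mod_2(2);\Z)$ has rank $26$.
\end{remark}

\paragraph{The second rational cohomology group.}
Most of the work goes into the following result.

\begin{maintheorem}[Rational cohomology]
\label{theorem:h2}
For $\Gamma$ as in Theorem \ref{theorem:picard}, the classes $\lambda,\psi_1,\ldots,\psi_n$ form a basis for $\HH^2(\Gamma;\Q)$.
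\end{maintheorem}

\noindent
The new case is $g=3$. For $g\geq 5$ this is the main theorem of \cite{PutmanSecond}, where induction on the genus is avoided because the statement was suspected to fail for small $g$. We show that it holds in genus $3$, and a short induction then gives all larger genera.

\begin{remark}
Gaifullin \cite{GaifullinStable} recently proved that $\HH_2(\Torelli_g;\Q)$ is an algebraic representation of $\Sp_{2g}(\Z)$ for $g\geq 4$. By the argument sketched in \cite[\S 1]{PutmanSecond}, this also yields Theorem \ref{theorem:h2} for closed surfaces of genus $4$. In \cite{GaifullinThree} he proves that $\HH_2(\Torelli_3;\Z)$ is finitely generated and leaves its algebraicity open. Theorem \ref{theorem:h2} is not among the results announced there, although the analysis of abelian cycles in that paper appears to offer a second route to genus $3$. We use neither paper.
\end{remark}

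\paragraph{Divisibility.}
We next describe the free part of the Picard group. For $g\geq 5$, $n=0$, and $4\nmid L$, the following is \cite[Theorem B]{PutmanPicard}.

\begin{maintheorem}[Generators modulo torsion]
\label{theorem:generators}
Fix $g\geq 3$, $n\geq 0$, and $L\geq 2$. Modulo torsion, $\Pic(\Moduli_g^n(L))$ has the basis $\lambda,\psi_1,\ldots,\psi_n$ if $L$ is odd and the basis $\frac14\lambda,\frac12\psi_1,\ldots,\frac12\psi_n$ if $L$ is even.
\end{maintheorem}

\noindent
If torsion is taken into account, then the answer also depends on $L$ modulo $4$ and on the parity of $g$.

\begin{maintheorem}[Roots of $\lambda$]
\label{theorem:roots}
For $g\geq 3$ and $L\geq 2$, the largest integer dividing $\lambda$ in $\Pic(\Moduli_g(L))$ is
$$\begin{cases}
4 & \text{if $4\mid L$},\\
2 & \text{if $L\equiv 2\pmod 4$ and $g$ is even},\\
1 & \text{otherwise}.
\end{cases}$$
\end{maintheorem}

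\begin{remark}
On the moduli space $\PPAV_g(L)$ of principally polarized abelian varieties with level $L$ structures, the corresponding question was studied by Funar--Pitsch \cite{FunarPitsch}. There, for even $L$ and $g\geq 4$, the class $\lambda$ has a square root exactly when $4\mid L$.
\end{remark}

\paragraph{Torsion in the Picard group.}
To complete the calculation, we record the abelianization of $\Mod_g^n(L)$. Set $e=\gcd(L,2)$ and $H_L=\HH_1(\Sigma_g;\Z/L)$. Embed $H_L$ in $\wedge^3H_L$ by wedging with the symplectic class $\omega$. Sato \cite{Sato} showed that
\begin{equation}
\label{eqn:sato}
\HH_1(\Sp_{2g}(\Z,L);\Z)\cong(\Z/L)^{2g^2-g}\oplus(\Z/eL)^{2g}.
\end{equation}

\begin{maintheorem}[Abelianization]
\label{theorem:abel}
For $g\geq 3$, $n\geq 0$, and $L\geq 2$, there are exact sequences
\begin{gather*}
0\longrightarrow(\wedge^3H_L)/H_L\oplus(\Z/e)^{2g^2+g-1}\longrightarrow\HH_1(\Mod_g(L);\Z)\longrightarrow\HH_1(\Sp_{2g}(\Z,L);\Z)\longrightarrow0,\\
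0\longrightarrow H_L^{\oplus n}\longrightarrow\HH_1(\Mod_g^n(L);\Z)\longrightarrow\HH_1(\Mod_g(L);\Z)\longrightarrow0.
\end{gather*}
Thus the torsion subgroup of $\Pic(\Moduli_g^n(L))$ has order $L^{(4g^3-g)/3+2gn}\,e^{2g^2+3g-1}$.
\end{maintheorem}

\begin{remark}
The first sequence appears in \cite{Sato,PutmanPicard} for $L$ odd, for $L=2$, and for $g\geq 5$ with $4\nmid L$. We deduce it from the divisibility of $\lambda$ by the argument of \cite[\S 7]{PutmanPicard}.
\end{remark}

\paragraph{Outline of paper and remarks.}
After some preliminaries in \S\ref{section:prelim}, we study the effect of adding marked points in \S\ref{section:marked}. In \S\ref{section:dm} we set up, for finite covers, the method of Arbarello--Cornalba \cite{ACCohomology} of restricting cohomology classes to the Deligne--Mumford boundary. This method has been applied to covers before, by Bini--Fontanari \cite{BiniFontanari} and by Boggi (see \cite{PutmanCurve}).

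Theorems \ref{theorem:picard} and \ref{theorem:h2} are proved in \S\ref{section:h2}. The difficulty in genus $3$ is that the boundary involves $\Moduli_2(L)$, whose first two cohomology groups can be large. We avoid them by splitting everything into eigenspaces for $-1\in\Sp_6(\Z/L)$. The invariant part is computed by the period map, as in work of Johnson--Millson (see \cite{Mess}) and Hain \cite{HainThreefolds}. The cohomology of $\Moduli_2(L)$ is invariant, so it does not interfere with the calculation of the anti-invariant part. Finally, \S\ref{section:integral} contains the proofs of Theorems \ref{theorem:generators}--\ref{theorem:abel}.

\paragraph{Notation.}
Cohomology has rational coefficients unless others are displayed. We use the symbols $\lambda$ and $\psi_i$ for line bundles, for their Chern classes, and for all pullbacks of these. A {\em curve} on a topological surface is an isotopy class of essential simple closed curves, and $T_\gamma$ is the Dehn twist about $\gamma$. We write $\Mod_{g,b}$ for the mapping class group of a genus $g$ surface with $b$ boundary components. Its subgroups $\Mod_{g,b}(L)$ and $\Torelli_{g,b}$ are the preimages of $\Mod_g(L)$ and $\Torelli_g$.

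\section{Preliminaries}
\label{section:prelim}

\subsection{Picard groups}

Each of the orbifolds $\Moduli(\Gamma)$ and $\PPAV_g(L)$ is the stack quotient of a smooth connected quasiprojective variety by a finite group, and its cohomology is that of its fundamental group.

\begin{lemma}
\label{lemma:picard}
Let $\mathcal{X}$ be one of these orbifolds. Assume that $\HH^1(\mathcal{X})=0$ and that $\HH^2(\mathcal{X})$ is spanned by Chern classes of algebraic line bundles. Then $c_1:\Pic(\mathcal{X})\to\HH^2(\mathcal{X};\Z)$ is an isomorphism.
\end{lemma}
\begin{proof}
The vanishing of $\HH^1$ implies that $c_1$ is injective \cite[Theorem 14.3]{HainModuli}. Its image contains all torsion classes, since these come from flat line bundles with finite monodromy \cite[\S 2.3]{PutmanPicard}. Given $x\in\HH^2(\mathcal{X};\Z)$, choose $m\geq1$ and $\mathcal{L}\in\Pic(\mathcal{X})$ with $c_1(\mathcal{L})=mx$. The Kummer sequence and the comparison between \'etale and singular cohomology give an exact sequence
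$$\Pic(\mathcal{X})\stackrel{m}{\longrightarrow}\Pic(\mathcal{X})\longrightarrow\HH^2(\mathcal{X};\Z/m)$$
whose second map is $c_1$ modulo $m$. So $\mathcal{L}=m\mathcal{N}$ for some $\mathcal{N}\in\Pic(\mathcal{X})$. The class $x-c_1(\mathcal{N})$ is torsion, and hence $x$ is in the image of $c_1$.
\end{proof}

\subsection{Some known results}

\begin{theorem}[{Borel \cite{Borel}; see \cite[Theorem 2]{Tshishiku} for the range}]
\label{theorem:borel}
For $g\geq3$ and $L\geq1$, the class $\lambda$ is a basis for $\HH^2(\Sp_{2g}(\Z,L))$.
\end{theorem}

\begin{theorem}[{Hain \cite{HainTorelli}}]
\label{theorem:hain}
For $g\geq3$ and $L\geq1$, we have $\HH^1(\Mod_g(L))=0$.
\end{theorem}

\noindent
For $g\geq3$, the line bundle $\lambda$ has infinite order in $\Pic(\Moduli_g)$ \cite{ACPicard}. It is therefore nonzero in $\HH^2(\Mod_g)$, and by transfer also in $\HH^2(\Mod_g(L))$. The next lemma is in \cite{HainTorelli} for $h\geq3$, but we need it in genus $2$ as well.

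\begin{lemma}
\label{lemma:twisted}
For $h\geq2$ and $L\geq1$, set $H=\HH^1(\Sigma_h)$. Then $\HH^1(\Mod_h(L);H)=0$.
\end{lemma}
\begin{proof}
We have $\HH^1(\Sp_{2h}(\Z,L);H)=0$ for $h\geq2$ by \cite{Raghunathan}; see also \cite[\S 16]{BMS}. By the inflation-restriction sequence, it remains to show that every $\Mod_h(L)$-equivariant homomorphism $f:\Torelli_h\to H$ vanishes. For $h\geq3$, Johnson \cite{JohnsonAbel} showed that $\HH_1(\Torelli_h;\Q)\cong(\wedge^3H)/H$. This is irreducible and not isomorphic to $H$, so $f=0$. For $h=2$, the group $\Torelli_2$ is generated by twists $T_\beta$ about separating curves \cite{Powell}. The vector $f(T_\beta)$ is fixed by the stabilizer of $\beta$ in $\Mod_2(L)$, and hence by $\Sp_2(\Z,L)\times\Sp_2(\Z,L)$. It is therefore zero.
\end{proof}

\section{Surfaces with marked points}
\label{section:marked}

Fix $h\geq2$ and $L\geq1$, and set $H=\HH^1(\Sigma_h)$. Define $\Mod_h^2[L]$ to be the kernel of the action of $\Mod_h^2$ on the relative homology group $\HH_1(\Sigma_h,\{p_1,p_2\};\Z/L)$, where $p_1$ and $p_2$ are the marked points. This group will appear when we pinch a nonseparating curve. The goal of this section is the following.

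\begin{proposition}
\label{proposition:marked}
Let $G$ be either $\Mod_h^n(L)$ or, with $n=2$, the group $\Mod_h^2[L]$. Forgetting the marked points induces isomorphisms
$$\HH^1(G)\cong\HH^1(\Mod_h(L))\quad\text{and}\quad\HH^2(G)\cong\HH^2(\Mod_h(L))\oplus\Q\psi_1\oplus\cdots\oplus\Q\psi_n.$$
\end{proposition}

\subsection{Configuration spaces}

Let $\Conf_n\subset(\Sigma_h)^n$ be the space of $n$-tuples of distinct points. It is aspherical, and its fundamental group is the kernel of $\Mod_h^n\to\Mod_h$. The restriction of $\psi_i$ to $\Conf_n$ is the pullback of the canonical class of the $i^{\text{th}}$ factor.

\begin{lemma}
\label{lemma:conf}
We have $\HH^1(\Conf_n)\cong H^{\oplus n}$, and $\psi_1,\ldots,\psi_n$ form a basis for the $\Mod_h(L)$-invariants in $\HH^2(\Conf_n)$.
\end{lemma}
\begin{proof}
The pairwise intersections of the diagonals $\Delta_{ij}\subset(\Sigma_h)^n$ have real codimension $4$, so removing them does not change cohomology in degrees at most $2$. What remains of each diagonal is a copy of $\Conf_{n-1}$. We get a Gysin sequence
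$$0\to H^{\oplus n}\to\HH^1(\Conf_n)\to\bigoplus_{i<j}\Q\to\HH^2((\Sigma_h)^n)\to\HH^2(\Conf_n)\to\bigoplus_{i<j}\HH^1(\Conf_{n-1}).$$
The representation $\HH^2((\Sigma_h)^n)=\Q^n\oplus\bigoplus_{i<j}H\otimes H$ is semisimple, and each $H\otimes H$ has a one-dimensional space of invariants. The class $[\Delta_{ij}]$ has a nonzero component in the copy of $H\otimes H$ indexed by $(i,j)$ and in no other copy. So the $\psi_i$ and the $[\Delta_{ij}]$ together form a basis for the invariants. In particular, the $[\Delta_{ij}]$ are independent, which gives the first claim. The last term of the sequence thus has no invariants, and the second claim follows.
\end{proof}

Set $A=\HH_1(\Sigma_h;\Z/L)$. Let $F\to\Conf_2$ be the cover corresponding to the kernel of the homomorphism $\pi_1(\Conf_2)\to A$ that takes a braid with strands $\alpha_1,\alpha_2$ to $[\alpha_1]-[\alpha_2]$.

\begin{lemma}
\label{lemma:cover}
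There is an exact sequence $1\to\pi_1(F)\to\Mod_h^2[L]\to\Mod_h(L)\to1$. Moreover, $\HH^1(F)\cong H^{\oplus2}$, and $\psi_1,\psi_2$ form a basis for the $\Mod_h(L)$-invariants in $\HH^2(F)$.
\end{lemma}
\begin{proof}
A braid acts trivially on $\HH_1(\Sigma_h;\Z)$ and changes the class of an arc joining the marked points by $\pm([\alpha_1]-[\alpha_2])$. Also, every element of $\Mod_h(L)$ has a representative $\phi$ that is the identity on a disc containing both marked points, and such a $\phi$ lies in $\Mod_h^2[L]$. This gives the exact sequence.

Let $\tilde\Sigma\to\Sigma_h$ be the cover with deck group $A$, and set $\overline F=(\tilde\Sigma\times\tilde\Sigma)/A$, where $A$ acts diagonally. Then $F=\overline F\setminus\tilde\Delta$, where $\tilde\Delta$ is the preimage of the diagonal of $\Sigma_h\times\Sigma_h$. It consists of $|A|$ disjoint copies of $\Sigma_h$, each of self-intersection $2-2h<0$. A lift $\tilde\phi$ of $\phi$ to $\tilde\Sigma$ commutes with $A$, and $\phi$ acts on $\HH^{\ast}(F)$ through $\tilde\phi\times\tilde\phi$. This map preserves each component of $\tilde\Delta$ and acts on it as $\phi$.

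The classes of the components of $\tilde\Delta$ span a negative definite subspace $N\subset\HH^2(\overline F)$ of dimension $|A|$ that consists of invariant vectors. The Gysin sequence therefore gives $\HH^1(F)\cong\HH^1(\overline F)\cong H^{\oplus2}$ and an equivariant exact sequence
$$0\longrightarrow N^{\perp}\longrightarrow\HH^2(F)\longrightarrow H^{\oplus|A|}.$$
The classes $\psi_1$ and $\psi_2$ are independent in $\HH^2(F)$ by Lemma \ref{lemma:conf} and transfer. It is thus enough to prove that the invariants in $\HH^2(\overline F)$ have dimension $2+|A|$.

For a character $\chi$ of $A$, let $V_\chi\subset\HH^1(\tilde\Sigma;\C)$ be the corresponding eigenspace. Cup product makes $V_{\chi^{-1}}$ dual to $V_\chi$, so the K\"unneth formula gives
$$\HH^2(\overline F;\C)\cong\C^2\oplus\bigoplus_{\chi}\End(V_\chi).$$
By Schur's lemma, we must show that the lifts $\tilde\phi$ act irreducibly on each $V_\chi$. This is clear for $\chi=1$. Otherwise $V_\chi$ is the first cohomology group of $\Sigma_h$ with coefficients in a nontrivial rank one local system, so it has dimension $2h-2$. The image of $\chi$ is cyclic, so $\chi$ factors through algebraic intersection with some nonseparating curve. Choose a subsurface $R$ disjoint from that curve, with genus $h-1$ and one boundary component. The local system is trivial on $R$, and the composition
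$$\HH^1(R,\partial R;\C)\longrightarrow V_\chi\longrightarrow\HH^1(R;\C)$$
is an isomorphism. Counting dimensions, we find that $V_\chi\cong\HH^1(R;\C)$. Suitable lifts of the level $L$ mapping classes supported on $R$ act on this space by the standard representation of $\Sp_{2h-2}(\Z,L)$, which is irreducible.
\end{proof}

\begin{remark}
The $V_\chi$ are Looijenga's Prym representations \cite{Looijenga}. Putman used abelian covers to study $\Mod_g(L)$ in \cite{PutmanCovers,PutmanSecond}.
\end{remark}

\subsection{The proof of Proposition \ref{proposition:marked}}

Consider the Hochschild--Serre spectral sequence of the surjection $G\to\Mod_h(L)$. By Lemmas \ref{lemma:conf} and \ref{lemma:cover}, we have $E_2^{p,1}=\HH^p(\Mod_h(L);H^{\oplus n})$. This vanishes for $p=0$, and it vanishes for $p=1$ by Lemma \ref{lemma:twisted}. We obtain the claim about $\HH^1$, along with an exact sequence
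$$0\longrightarrow\HH^2(\Mod_h(L))\longrightarrow\HH^2(G)\longrightarrow E_2^{0,2}.$$
The same two lemmas say that the $\psi_i$ map to a basis for $E_2^{0,2}$. \qed

\section{The Deligne--Mumford compactification}
\label{section:dm}

\subsection{Definitions}

References for this subsection are \cite{ACG,HinichVaintrob,PutmanCurve}. Let $S$ be a closed oriented surface with marked points, possibly disconnected, each of whose components has negative Euler characteristic once the marked points are deleted. Let $\Mod(S)$ be the product of the pure mapping class groups of the components, and let $G<\Mod(S)$ have finite index. Write $M(G)$ for the quotient of Teichm\"uller space by $G$, regarded as a variety, so that $\HH^{\ast}(M(G))=\HH^{\ast}(G)$. Let $\oM(G)$ be the normalization in $M(G)$ of the corresponding product of moduli spaces of stable curves. It is also the quotient of augmented Teichm\"uller space by $G$.

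The variety $\oM(G)$ is projective and has finite quotient singularities. It is thus a rational homology manifold, and $\HH^k(\oM(G))$ is pure of weight $k$. It carries the class $\lambda$ and a class $\psi_x$ for each marked point $x$.

Let $\sigma$ be a {\em multicurve}, that is, a set of distinct disjoint curves on $S$. Cut $S$ along $\sigma$ and collapse each new boundary circle to a marked point. Call the result $S_\sigma$, and write $\gamma^+$ and $\gamma^-$ for the two marked points coming from $\gamma\in\sigma$. The elements of $G$ that preserve every curve in $\sigma$ and both of its sides map onto a finite-index subgroup $G_\sigma<\Mod(S_\sigma)$. There is a finite gluing morphism
$$j_\sigma:\oM(G_\sigma)\longrightarrow\oM(G),$$
and these morphisms are compatible with enlarging $\sigma$. They pull back $\lambda$ to $\lambda$ and $\psi_x$ to $\psi_x$. The sets $Z_\sigma=j_\sigma(M(G_\sigma))$ stratify $\oM(G)$, with one stratum for each $G$-orbit of multicurves. Each $Z_\sigma$ is the quotient of $M(G_\sigma)$ by a finite group.

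Near a point of $Z_\sigma$, the space $\oM(G)$ has an orbifold chart that is a branched cover of the Kuranishi space of the underlying stable curve. On this chart there is a function $t_\gamma$ for each $\gamma\in\sigma$, namely the Kuranishi parameter that smooths the node corresponding to $\gamma$. Let $\Fun(G)$ be the space of $G$-invariant $\Q$-valued functions on the set of curves on $S$. For $c\in\Fun(G)$, the local divisors $\sum_{\gamma\in\sigma}c(\gamma)\operatorname{div}(t_\gamma)$ glue to a $\Q$-divisor. Denote its class by
$$\delta(c)\in\HH^2(\oM(G)).$$
If $c$ is the indicator function of the orbit of $\gamma$, then $\delta(c)$ is a positive multiple of the class of $\overline{Z}_\gamma$.

Along $\{t_\gamma=0\}$, the line bundle $\mathcal{O}(\operatorname{div}(t_\gamma))$ is canonically the tensor product of the tangent lines to the two branches of the node. The parameters of the other nodes restrict to the corresponding parameters for $S_\gamma$. Exactly as on the moduli space of stable curves \cite[Chapter XIII]{ACG}, this gives
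\begin{equation}
\label{eqn:restrict}
j_\sigma^{\ast}\delta(c)=\delta(c|_{S_\sigma})-\sum_{\gamma\in\sigma}c(\gamma)(\psi_{\gamma^+}+\psi_{\gamma^-}).
\end{equation}
All of these constructions are natural for mapping classes that normalize $G$, including ones that permute the marked points.

\subsection{Three lemmas}

\begin{lemma}
\label{lemma:gysin}
There is a natural exact sequence
$$\HH^1(G)\longrightarrow\Fun(G)\stackrel{\delta}{\longrightarrow}\HH^2(\oM(G))\longrightarrow\HH^2(G)\stackrel{(r_\gamma)}{\longrightarrow}\bigoplus_\gamma\HH^1(G_\gamma),$$
where $\gamma$ runs over representatives for the $G$-orbits of curves. For all $\xi\in\HH^2(G)$, we have $r_\gamma(\xi)\cup(\psi_{\gamma^+}+\psi_{\gamma^-})=0$.
\end{lemma}
\begin{proof}
Let $U$ be the union of $M(G)$ and the strata $Z_\gamma$. Its complement has complex codimension at least $2$, so $\HH^2(U)\cong\HH^2(\oM(G))$. Since $U$ and the $Z_\gamma$ are rational homology manifolds, we have a Gysin sequence
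$$\HH^1(G)\to\bigoplus_\gamma\HH^0(Z_\gamma)\to\HH^2(U)\to\HH^2(G)\to\bigoplus_\gamma\HH^1(Z_\gamma)\to\HH^3(U).$$
As $\HH^1(Z_\gamma)$ injects into $\HH^1(G_\gamma)$, this gives the exact sequence. The last arrow followed by restriction to $Z_\gamma$ is cup product with the Euler class of the normal bundle of $Z_\gamma$. By \eqref{eqn:restrict}, that class is a nonzero multiple of $\psi_{\gamma^+}+\psi_{\gamma^-}$.
\end{proof}

The next lemma adapts an argument of Arbarello--Cornalba \cite{ACCohomology}. The dimension count in it is like the ones in \cite{Mondello}.

\begin{lemma}
\label{lemma:injective}
For $g\geq3$, let $G<\Mod_g$ have finite index and let $\xi\in\HH^2(\oM(G))$. If $j_\gamma^{\ast}\xi=0$ for all nonseparating curves $\gamma$, then $\xi=0$.
\end{lemma}
\begin{proof}
Let $D$ be the union of the images of these $j_\gamma$, and let $V=\oM(G)\setminus D$. Then $V$ is the union of the strata $Z_\sigma$ for which every curve in $\sigma$ separates. We claim that $\HH^2_c(Z_\sigma)=0$ for such $\sigma$.

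By Harer \cite{HarerVCD}, the virtual cohomological dimension of $\Mod_h^k$ is $4h-5$ if $k=0$, is $k-3$ if $h=0$, and is $4h-4+k$ otherwise. By Poincar\'e duality, $\HH^i_c(Z_\sigma)$ vanishes for $i$ less than
$$d(\sigma)=2\dim_{\C}Z_\sigma-\operatorname{vcd}(\Mod(S_\sigma)).$$
We have $d(\emptyset)=2g-1$. If $\sigma\neq\emptyset$, then $d(\sigma)=2g-2-r$, where $r$ is the number of genus $0$ components of $S_\sigma$. The dual graph of $\sigma$ is a tree with at most $g$ leaves, and its genus $0$ vertices have valence at least $3$. So $r\leq g-2$ and $d(\sigma)\geq g\geq3$, proving the claim.

It follows that $\HH^2_c(V)=0$, so $\HH^2(\oM(G))$ injects into $\HH^2(D)$. By hypothesis, $\xi|_D$ pulls back to zero on a smooth projective variety that surjects onto $D$. Hence $\xi|_D$ has weight at most $1$ \cite[Proposition 8.2.5]{DeligneHodge}. Since $\HH^2(\oM(G))$ is pure of weight $2$ and restriction is strict for the weight filtration, $\xi|_D=0$.
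\end{proof}

\begin{lemma}
\label{lemma:test}
Assume that some component of $S$ has genus $h\geq1$ and exactly three marked points $x,y_1,y_2$. Then there is a linear map $\deg:\HH^2(\oM(G))\to\Q$ with the following properties.
\begin{itemize}
\item $\deg\psi_x=2h$ and $\deg\psi_{y_1}=\deg\psi_{y_2}=1$, while $\lambda$ and all other $\psi$ classes have degree $0$.
\item Assume that for $i=1,2$, the function $c\in\Fun(G)$ takes a constant value $c_i$ on the curves that bound a disc whose marked points are $x$ and $y_i$. Then $\deg\delta(c)=c_1+c_2$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a genus $h$ Riemann surface $C$ with distinct points $y_1,y_2$, and fix complex structures on the other components of $S$. Letting $x$ move over $C$ gives a family of stable curves with base $C$. Its Hodge bundle is trivial, and the cotangent lines at $x$ and $y_i$ are $K_C(y_1+y_2)$ and $\mathcal{O}_C(y_i)$. The only singular fibers lie over the $y_i$. Such a fiber has one node, which cuts off a rational component containing $x$ and $y_i$, and the smoothing parameter of this node is a local coordinate on $C$.

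Some connected cover of $C\setminus\{y_1,y_2\}$, of finite degree $m$, lifts to $M(G)$. The lift extends to a morphism $B\to\oM(G)$ from a smooth projective curve. Define $\deg\xi=\frac1m\langle\xi,[B]\rangle$.
\end{proof}

\section{The second rational cohomology group}
\label{section:h2}

Until \S\ref{section:proofab}, fix $g\geq3$ and $L\geq3$. Set $\Gamma=\Mod_g(L)$, $X=\oM(\Gamma)$, and $X_\sigma=\oM(\Gamma_\sigma)$. We will prove that $\HH^2(\Gamma)=\Q\lambda$.

\begin{lemma}
\label{lemma:stabilizer}
If $\gamma$ separates $\Sigma_g$ into pieces of genus $h$ and $g-h$, then $\Gamma_\gamma=\Mod_h^1(L)\times\Mod_{g-h}^1(L)$. If $\gamma$ is nonseparating, then $\Gamma_\gamma=\Mod_{g-1}^2[L]$.
\end{lemma}
\begin{proof}
The first claim holds because a separating curve splits $H_L=\HH_1(\Sigma_g;\Z/L)$ as a direct sum. For the second, we have
$$H_L/\langle[\gamma]\rangle\cong\HH_1(\Sigma_{g-1},\{\gamma^+,\gamma^-\};\Z/L),$$
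so $\Gamma_\gamma\subset\Mod_{g-1}^2[L]$. Conversely, lift an element of $\Mod_{g-1}^2[L]$ to $\phi\in\Mod_g$. Then $\phi$ acts on $H_L$ by $v\mapsto v+\ell(v)[\gamma]$ for some linear form $\ell$. Since this action is symplectic, $\ell$ is a multiple of intersection with $[\gamma]$. Thus $\phi T_\gamma^k\in\Gamma$ for some $k$.
\end{proof}

\subsection{Genus three}

Assume that $g=3$. The element $-1\in\Mod_3/\Gamma=\Sp_6(\Z/L)$ acts on $X$ and on $\HH^{\ast}(\Gamma)$. It is represented by any hyperelliptic involution. Every curve $\gamma$ is preserved by some hyperelliptic involution $\iota$, which then acts compatibly on $X_\gamma$, on $\HH^{\ast}(\Gamma_\gamma)$, and on $\Fun(\Gamma_\gamma)$. Two choices of $\iota$ differ by an element of $\Gamma$ preserving both sides of $\gamma$, so these actions do not depend on the choice. We denote the eigenspaces by superscripts $+$ and $-$.

Recall that a {\em bounding pair} consists of two distinct disjoint nonseparating curves whose union separates. The proof has four steps.

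\BeginSteps
\begin{step}
We have $\HH^2(\Gamma)^+=\Q\lambda$.
\end{step}

By the Torelli theorem, every isomorphism between polarized Jacobians is induced, up to sign, by an isomorphism of curves. So the period map $M(\Gamma)/\{\pm1\}\to\PPAV_3(L)$ is injective. Both varieties have dimension $6$ and the target is smooth, so this map is an open embedding. By Oort--Ueno \cite{OortUeno}, the complement of its image is the locus of products, which has dimension $4$. Therefore
$$\HH^2(\Gamma)^+\cong\HH^2(M(\Gamma)/\{\pm1\})\cong\HH^2(\PPAV_3(L)),$$
and we apply Theorem \ref{theorem:borel}.

\begin{step}
For every curve $\gamma$, we have $\HH^1(\Gamma_\gamma)^-=0$. If $\gamma$ separates, then $\HH^2(X_\gamma)^-=0$. If $\gamma$ does not separate, then every element of $\HH^2(X_\gamma)^-$ has the form
\begin{equation}
\label{eqn:anti}
b(\psi_{\gamma^+}-\psi_{\gamma^-})+\delta(c),
\end{equation}
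where $b\in\Q$ and $c\in\Fun(\Gamma_\gamma)^-$ is supported on curves that form a bounding pair with $\gamma$.
\end{step}

In $\Mod_1^1$ and $\Mod_2$, the element $-1$ of the symplectic group lifts to the center. It therefore acts trivially on $\HH^{\ast}(\Mod_1^1(L))$ and $\HH^{\ast}(\Mod_2(L))$. Also, $\iota$ fixes the points $\gamma^\pm$ if $\gamma$ separates and exchanges them otherwise. Lemma \ref{lemma:stabilizer}, Proposition \ref{proposition:marked}, and the K\"unneth formula now show that $\HH^1(\Gamma_\gamma)^-=0$ and
$$\HH^2(\Gamma_\gamma)^-=\begin{cases}0&\text{if $\gamma$ separates},\\ \Q(\psi_{\gamma^+}-\psi_{\gamma^-})&\text{otherwise}.\end{cases}$$

By Lemma \ref{lemma:gysin} for $\Gamma_\gamma$, it remains to prove that each $c\in\Fun(\Gamma_\gamma)^-$ vanishes on every curve $\eta$ for which $\{\gamma,\eta\}$ is not a bounding pair. This holds because some hyperelliptic involution preserves both $\gamma$ and $\eta$. To see this, take a standard chain $\alpha_1,\ldots,\alpha_7$ of curves preserved by a hyperelliptic involution, and let $\beta_i$ be the boundary of a regular neighborhood of $\alpha_i\cup\alpha_{i+1}$. Up to the action of $\Mod_3$, the two-element multicurves other than bounding pairs are
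$$\{\alpha_1,\alpha_3\},\quad\{\alpha_1,\beta_1\},\quad\{\alpha_4,\beta_1\},\quad\{\beta_1,\beta_4\},$$
and the involution preserves all of these curves.

\begin{step}
We have $\HH^2(X)^-=0$.
\end{step}

Consider $\xi\in\HH^2(X)^-$ and a nonseparating curve $\gamma$. Write $j_\gamma^{\ast}\xi$ in the form \eqref{eqn:anti}. We claim that
\begin{equation}
\label{eqn:bp}
b+c(\eta)=0\quad\text{whenever $\{\gamma,\eta\}$ is a bounding pair}.
\end{equation}
Such a pair cuts $\Sigma_3$ into two tori with two holes each. In the one on the $\gamma^+$ side of $\gamma$, choose a curve $\beta$ bounding a one-holed torus $T$. Set $\sigma=\{\gamma,\beta\}$. One component of $(\Sigma_3)_\sigma$ is a torus $E$ with three marked points. These are $x=\gamma^+$, $y_1=\gamma^-$, and a point $y_2$ coming from $\beta$. We check that $c$ satisfies the hypothesis of Lemma \ref{lemma:test}.
\begin{itemize}
\item A curve bounding a disc around $x$ and $y_1$ separates $\Sigma_3$, so $c$ vanishes on it.
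\item The curve $\eta$ bounds a disc around $x$ and $y_2$. Such curves correspond to arcs in $E\setminus\{y_1\}$ from $x$ to $y_2$. Any two of them are related by pushing $y_2$ around a loop in $E\setminus\{x,y_1\}$: slide $y_2$ towards $x$ along one arc and back out along the other. This push lifts to a mapping class of $\Sigma_3$ that drags $T$ around the loop. That mapping class is the identity near $\gamma$ and lies in $\Torelli_3$. So all these curves lie in one $\Gamma_\gamma$-orbit, and $c$ takes the value $c(\eta)$ on each of them.
\end{itemize}
Since $c(\beta)=0$, formula \eqref{eqn:restrict} and Lemma \ref{lemma:test} give
$$\deg(j_\sigma^{\ast}\xi)=b(2-1)+c(\eta).$$
On the other hand, $j_\sigma$ factors through $X_\beta$, and $j_\beta^{\ast}\xi=0$ by Step 2. This proves \eqref{eqn:bp}.

If $\{\gamma,\eta\}$ is a bounding pair, then so is $\{\gamma,\iota(\eta)\}$, and $c(\iota(\eta))=-c(\eta)$. Applying \eqref{eqn:bp} to both pairs, we get $b=0$ and $c(\eta)=0$. Thus $j_\gamma^{\ast}\xi=0$ for all nonseparating $\gamma$, and $\xi=0$ by Lemma \ref{lemma:injective}.

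\begin{step}
We have $\HH^2(\Gamma)=\Q\lambda$.
\end{step}

If $\xi\in\HH^2(\Gamma)^-$, then each $r_\gamma(\xi)$ lies in $\HH^1(\Gamma_\gamma)^-=0$. By Lemma \ref{lemma:gysin}, the class $\xi$ extends over $X$. The anti-invariant part of an extension is again an extension, so $\xi=0$ by Step 3. Step 1 finishes the proof.

\subsection{Higher genus}

Now assume that $g\geq4$ and, by induction, that $\HH^2(\Mod_{g-1}(L))=\Q\lambda$. There are again four steps.

\BeginSteps
\begin{step}
The map $\HH^2(X)\to\HH^2(\Gamma)$ is surjective.
\end{step}

Consider $\xi\in\HH^2(\Gamma)$. We must show that $r_\gamma(\xi)=0$ for all $\gamma$. If $\gamma$ is nonseparating, then $\HH^1(\Gamma_\gamma)=0$ by Proposition \ref{proposition:marked} and Theorem \ref{theorem:hain}. If $\gamma$ separates, then one of its sides has genus $h\geq2$. Forgetting the marked point on that side gives a surjection
$$\pi:\Gamma_\gamma\longrightarrow\Mod_h(L)\times\Mod_{g-h}^1(L)$$
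with kernel $\pi_1(\Sigma_h)$. By Proposition \ref{proposition:marked}, we have $r_\gamma(\xi)=\pi^{\ast}u$ for some $u$. Integrating the relation $\pi^{\ast}u\cup(\psi_{\gamma^+}+\psi_{\gamma^-})=0$ from Lemma \ref{lemma:gysin} along the fibers of $\pi$, we get $(2h-2)u=0$.

\medskip
It is now enough to show that every $\xi\in\HH^2(X)$ lies in $\Q\lambda+\delta(\Fun(\Gamma))$. Let $\gamma$ be nonseparating. We have $\HH^1(\Gamma_\gamma)=0$, and by Proposition \ref{proposition:marked} and induction the classes $\lambda,\psi_{\gamma^+},\psi_{\gamma^-}$ form a basis for $\HH^2(\Gamma_\gamma)$. Lemma \ref{lemma:gysin} thus gives a unique expression
\begin{equation}
\label{eqn:expand}
j_\gamma^{\ast}\xi=a(\gamma)\lambda+b(\gamma^+)\psi_{\gamma^+}+b(\gamma^-)\psi_{\gamma^-}+\delta(c_\gamma)
\end{equation}
with $c_\gamma\in\Fun(\Gamma_\gamma)$. By uniqueness, the coefficients are $\Gamma$-invariant. For instance, $c_{\phi(\gamma)}(\phi(\eta))=c_\gamma(\eta)$ for $\phi\in\Gamma$.

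\begin{step}
After changing $\xi$ by an element of $\delta(\Fun(\Gamma))$, all $b(\gamma^\pm)$ vanish and each $c_\gamma$ is supported on curves that separate $\Sigma_g$.
\end{step}

Let $\sigma=\{\gamma,\eta\}$ consist of two disjoint nonseparating curves. Since $g\geq4$, some component $R$ of $(\Sigma_g)_\sigma$ has genus at least $2$. Restrict $j_\sigma^{\ast}\xi$ to the intersection of $\Gamma_\sigma$ with the pure braid group of $R$. This kills $\lambda$, the boundary classes of $X_\sigma$, and the $\psi$ classes of points outside $R$. The $\psi$ classes of points on $R$ remain independent by Lemma \ref{lemma:conf} and transfer. We can compute $j_\sigma^{\ast}\xi$ by applying \eqref{eqn:restrict} to the expression \eqref{eqn:expand} for either $\gamma$ or $\eta$. Comparing coefficients gives
$$b(\eta^{\pm})=-c_\gamma(\eta)\quad\text{for each of the points $\eta^\pm$ that lies on $R$}.$$
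At least one of these two points lies on $R$, and both do if $\gamma\cup\eta$ does not separate. Every nonseparating $\eta$ belongs to a pair of the latter kind, so $b(\eta^+)=b(\eta^-)$. Call this number $-c(\eta)$. Then $c_\gamma(\eta)=c(\eta)$ for all pairs $\{\gamma,\eta\}$ as above. Extend $c$ by zero to separating curves and replace $\xi$ by $\xi-\delta(c)$. By \eqref{eqn:restrict}, this has the desired effect.

\begin{step}
After a further such change, $j_\gamma^{\ast}\xi=a(\gamma)\lambda$ for all nonseparating $\gamma$.
\end{step}

Let $\eta$ be a separating curve. One of its sides has genus $h\geq2$. Choose nonseparating curves $\gamma$ on that side and $\gamma'$ on the other, and set $\sigma=\{\gamma,\gamma',\eta\}$. One component of $(\Sigma_g)_\sigma$ has genus $h-1$ and three marked points. These are a point $x$ coming from $\eta$ and the points $y_1=\gamma^+$ and $y_2=\gamma^-$. A curve bounding a disc around $x$ and $y_i$ is homologous in $\Sigma_g$ to $\pm\gamma$. It is thus nonseparating, so both $c_\gamma$ and $c_{\gamma'}$ vanish on it. Applying \eqref{eqn:restrict} and Lemma \ref{lemma:test} first to $j_\gamma^{\ast}\xi$ and then to $j_{\gamma'}^{\ast}\xi$, we find that
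$$-(2h-2)\,c_\gamma(\eta)=\deg(j_\sigma^{\ast}\xi)=-(2h-2)\,c_{\gamma'}(\eta).$$
As $\gamma$ and $\gamma'$ were arbitrary, $c_\gamma(\eta)$ takes the same value $c(\eta)$ for all nonseparating $\gamma$ disjoint from $\eta$. Extend $c$ by zero to nonseparating curves and subtract $\delta(c)$ from $\xi$.

\begin{step}
The resulting class $\xi$ is a multiple of $\lambda$.
\end{step}

If $\gamma$ and $\gamma'$ are disjoint nonseparating curves, then $\lambda$ is nonzero on $X_{\{\gamma,\gamma'\}}$, since it has positive degree on a family with a varying elliptic tail. So $a(\gamma)=a(\gamma')$. Any two nonseparating curves are joined by a sequence of nonseparating curves in which consecutive ones are disjoint \cite[Theorem 4.4]{FarbMargalit}. Hence $a(\gamma)$ is a constant $a$, and $\xi=a\lambda$ by Lemma \ref{lemma:injective}.

\subsection{The proofs of Theorems \ref{theorem:picard} and \ref{theorem:h2}}
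\label{section:proofab}

Let $\Gamma<\Mod_g^n$ be a finite-index subgroup containing $\Torelli_g^n$, where $g\geq3$. By the congruence subgroup property for $\Sp_{2g}(\Z)$ \cite{BMS}, it contains $\Mod_g^n(L)$ for some $L\geq3$. We have shown that $\HH^2(\Mod_g(L))=\Q\lambda$. By Proposition \ref{proposition:marked} and Theorem \ref{theorem:hain}, it follows that $\HH^1(\Mod_g^n(L))=0$ and that $\lambda,\psi_1,\ldots,\psi_n$ form a basis for $\HH^2(\Mod_g^n(L))$. Restriction to a finite-index subgroup is injective on rational cohomology, so the same statements hold for $\Gamma$. This proves Theorem \ref{theorem:h2}. Theorem \ref{theorem:picard} follows from Lemma \ref{lemma:picard} and the universal coefficient theorem. \qed

\begin{remark}
Together with Lemma \ref{lemma:gysin}, this shows that $\lambda$, the $\psi_i$, and the classes of the irreducible boundary divisors form a basis for $\HH^2(\oM(\Gamma))$.
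\end{remark}

\section{The integral calculations}
\label{section:integral}

In this section, $g\geq3$, $L\geq2$, and $e=\gcd(L,2)$.

\subsection{The symplectic group and theta-nulls}

The following lemma rests on a theorem of Deligne. Funar--Pitsch \cite{FunarPitsch} used that theorem for the same purpose when $L=2$.

\begin{lemma}
\label{lemma:deligne}
The image of $\lambda:\HH_2(\Sp_{2g}(\Z,L);\Z)\to\Z$ contains $e\Z$.
\end{lemma}
\begin{proof}
Set $\Lambda=\Sp_{2g}(\Z,L)$, and let $\tilde\Lambda$ be its preimage in the universal cover of $\Sp_{2g}(\mathbb{R})$. This is a central extension of $\Lambda$ by $\Z$ with Euler class $\pm\lambda$, so there is an exact sequence
$$\HH_2(\Lambda;\Z)\stackrel{\pm\lambda}{\longrightarrow}\Z\longrightarrow\HH_1(\tilde\Lambda;\Z)\longrightarrow\HH_1(\Lambda;\Z)\longrightarrow0.$$
By Theorem \ref{theorem:borel} and \eqref{eqn:sato}, the group $\HH_1(\tilde\Lambda;\Z)$ is finite. Deligne \cite{DeligneExtensions} proved that every finite-index subgroup of the preimage of $\Sp_{2g}(\Z)$ contains the central subgroup $2\Z$. Applying this to $[\tilde\Lambda,\tilde\Lambda]$, we see that the image of $\lambda$ contains $2\Z$.

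Suppose that $L$ is odd and that the image is exactly $2\Z$. By \eqref{eqn:sato}, the group $\HH_1(\Lambda;\Z)$ has odd order. So $\lambda$ vanishes in $\HH^2(\Lambda;\Z/2)$, and the sequence
$$\HH^2(\Sp_{2g}(\Z/L);\Z/2)\longrightarrow\HH^2(\Sp_{2g}(\Z);\Z/2)\longrightarrow\HH^2(\Lambda;\Z/2)$$
is exact. For odd $L$ and $g\geq3$, the group $\Sp_{2g}(\Z/L)$ is perfect and has trivial Schur multiplier \cite{Stein}, so the first term is zero. Hence $\lambda$ is divisible by $2$ in $\HH^2(\Sp_{2g}(\Z);\Z)$. But consider the involution that negates one symplectic plane and fixes its orthogonal complement. On the group generated by it, $\lambda$ restricts to the generator of $\HH^2(\Z/2;\Z)\cong\Z/2$, a contradiction.
\end{proof}

Let $\vartheta(\Omega)=\sum_{v\in\Z^g}\exp(\pi i\,v^t\Omega v)$, a function on the Siegel upper half space. We need two classical facts.
\begin{itemize}
\item For $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp_{2g}(\Z,2)$, we have $\vartheta(M\Omega)^2=\varepsilon(M)\det(C\Omega+D)\,\vartheta(\Omega)^2$, where $\varepsilon$ is the character $\varepsilon(M)=(-1)^{\operatorname{tr}(D-1)/2}$ \cite{Igusa}.
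\item For $g\geq3$, the pullback of $\vartheta$ to Teichm\"uller space is nonzero and its divisor is twice a divisor \cite{Teixidor,Tsuyumine}.
\end{itemize}
Half of the divisor of $\vartheta$ is invariant under $\Mod_g(2)$, so it defines a class $\theta\in\Pic(\Moduli_g(2))$. Regarding $\varepsilon$ as a flat line bundle, we obtain
\begin{equation}
\label{eqn:theta}
4\theta=\lambda+\varepsilon\quad\text{in $\Pic(\Moduli_g(L))$ for all even $L$}.
\end{equation}
Modulo torsion, this is the relation of Farkas \cite{Farkas} that is used in \cite{PutmanPicard}.

\begin{remark}
Similarly, the divisor of $\vartheta$ is a square root of $\lambda+\varepsilon$ on $\PPAV_g(L)$ for even $L$. Theorem \ref{theorem:borel} and Lemmas \ref{lemma:picard} and \ref{lemma:deligne} therefore show that $\Pic(\PPAV_g(L))\cong\HH^2(\Sp_{2g}(\Z,L);\Z)$, and that this group is generated modulo torsion by $\frac1e\lambda$. This extends \cite[Theorems D and E]{PutmanPicard} to all $g\geq3$ and $L\geq2$.
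\end{remark}

\subsection{The Torelli group}

We recall some results of Johnson \cite{JohnsonHomo,JohnsonBC,JohnsonAbel}. The Johnson homomorphism $\tau:\Torelli_{g,1}\to\wedge^3\HH_1(\Sigma_g;\Z)$ kills twists about separating curves. It takes a push of the boundary around a loop $\alpha$ to $\pm[\alpha]\wedge\omega$. The kernel of $\tau$ on $\HH_1(\Torelli_{g,1};\Z)$ is the space $B_2$ of Boolean polynomials of degree at most $2$ in symbols $\overline v$, for $v\in\HH_1(\Sigma_g;\Z/2)$, subject to $\overline{v+w}=\overline v+\overline w+\langle v,w\rangle$. If $\beta$ bounds a subsurface with symplectic basis $a_1,b_1,\ldots,a_h,b_h$, then the class of $T_\beta$ is $\overline a_1\overline b_1+\cdots+\overline a_h\overline b_h$. For closed surfaces, $B_2$ is replaced by its quotient $\overline B_2$ by the element $\overline a_1\overline b_1+\cdots+\overline a_g\overline b_g$. This quotient has dimension $2g^2+g$ over $\Z/2$.

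For $b\in\{0,1\}$, let $Q_b$ be the group of $\Sp_{2g}(\Z,L)$-coinvariants of $\HH_1(\Torelli_{g,b};\Z)$. We have the five-term exact sequence
\begin{multline}
\label{eqn:five}
\HH_2(\Mod_{g,b}(L);\Z)\longrightarrow\HH_2(\Sp_{2g}(\Z,L);\Z)\longrightarrow Q_b\\
\stackrel{i_b}{\longrightarrow}\HH_1(\Mod_{g,b}(L);\Z)\longrightarrow\HH_1(\Sp_{2g}(\Z,L);\Z)\longrightarrow0.
\end{multline}
The following results, which build on work of Sato, Perron, and Broaddus--Farb--Putman, are established in \cite{PutmanPicard} for all $g\geq3$ and $L\geq2$.

\begin{theorem}[{\cite[Proposition 6.6, Theorem 6.7, and Lemma 6.9]{PutmanPicard}}]
\label{theorem:torelli}
\mbox{}
\begin{enumerate}
\item If $L$ is odd, then $Q_1\cong\wedge^3H_L$ and $Q_0\cong(\wedge^3H_L)/H_L$, and $i_b$ is injective.
\item If $L$ is even, then $Q_1\cong B_2\oplus\wedge^3H_L$ and $Q_0\cong\overline B_2\oplus(\wedge^3H_L)/H_L$. The kernel of $i_b$ is contained in the order $2$ subgroup of constant polynomials.
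\item The reduction of $\tau$ modulo $L$ extends to a homomorphism $\Mod_{g,1}(L)\to\wedge^3H_L$.
\end{enumerate}
\end{theorem}

\subsection{The proof of Theorem \ref{theorem:generators}}

Let $P\subset\Z^{n+1}$ be the image of $\HH_2(\Mod_g^n(L);\Z)$ under $(\lambda,\psi_1,\ldots,\psi_n)$. By Theorems \ref{theorem:picard} and \ref{theorem:h2}, the Picard group modulo torsion is $\Hom(P,\Z)$. We must therefore prove that $P=e^2\Z\oplus(e\Z)^n$.

The group $\Mod_{g,n}(L)$ is a central extension of $\Mod_g^n(L)$ by the group $\Z^n$ generated by the boundary twists. Up to sign, its Euler class is $(\psi_1,\ldots,\psi_n)$. This gives an exact sequence
\begin{equation}
\label{eqn:central}
\HH_2(\Mod_g^n(L);\Z)\xrightarrow{(\psi_1,\ldots,\psi_n)}\Z^n\longrightarrow\HH_1(\Mod_{g,n}(L);\Z).
\end{equation}

\BeginSteps
\begin{step}
We have $P\subset e^2\Z\oplus(e\Z)^n$.
\end{step}

We may assume that $L$ is even. By \eqref{eqn:theta}, the values of $\lambda$ are multiples of $4$. The boundary twist in $\Torelli_{g,1}$ corresponds to a nonconstant element of $B_2$, so by Theorem \ref{theorem:torelli} it has order exactly $2$ in $\HH_1(\Mod_{g,1}(L);\Z)$. By \eqref{eqn:central}, the values of $\psi_1$ are even when $n=1$. In general, each $\psi_i$ is pulled back from $\Mod_g^1(L)$.

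\begin{step}
We have $(e^2,0,\ldots,0)\in P$.
\end{step}

By Theorem \ref{theorem:torelli}, the cokernel of the first map in \eqref{eqn:five} has order dividing $e$. By Lemma \ref{lemma:deligne}, the class $\lambda$ thus takes the value $e^2$ on some element of $\HH_2(\Mod_{g,1}(L);\Z)$. Capping the boundary with a disc containing $n$ marked points gives a map $\Mod_{g,1}(L)\to\Mod_g^n(L)$, and all the $\psi_i$ pull back to zero under it.

\begin{step}
The $e^{\text{th}}$ power of each boundary twist vanishes in $\HH_1(\Mod_{g,n}(L);\Z)$.
\end{step}

Cap the given boundary component with a disc to obtain a surface $\Sigma'$, and let $U\Sigma'$ be its unit tangent bundle. Pushing the disc embeds $\pi_1(U\Sigma')$ as a normal subgroup of $\Mod_{g,n}(L)$, and the fiber class $z$ corresponds to the boundary twist or its inverse. It is enough to show that $ez=0$ in the $\Mod_{g,n}(L)$-coinvariants of $\HH_1(U\Sigma';\Z)$.

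For an oriented curve $\gamma$, let $\vec\gamma\in\HH_1(U\Sigma';\Z)$ be the class of its tangent lift. With suitable sign conventions, $T_\gamma$ acts by $v\mapsto v+\langle v,\gamma\rangle\vec\gamma$, where the intersection number is computed in $\Sigma'$. Also, if $\gamma_1,\ldots,\gamma_k$ form the oriented boundary of a subsurface $R$, then $\vec\gamma_1+\cdots+\vec\gamma_k=\chi(R)z$. See \cite{HumphriesJohnson} for both formulas.

Take a bounding pair $\{\gamma,\gamma'\}$ that bounds a two-holed torus, and choose $v$ with $\langle v,\gamma\rangle=1$. Then $T_\gamma T_{\gamma'}^{-1}$ takes $v$ to $v\pm2z$, so $2z=0$ in the coinvariants. Likewise, the action of $T_\gamma^L$ shows that $L\vec\gamma=0$ in the coinvariants for every nonseparating $\gamma$. Summing over three nonseparating curves that bound a pair of pants, we get $Lz=0$. Hence $ez=0$.

\medskip
By Step 3 and \eqref{eqn:central}, the projection of $P$ to the last $n$ coordinates contains $(e\Z)^n$. Together with Steps 1 and 2, this proves the theorem. \qed

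\subsection{The proof of Theorem \ref{theorem:abel}}

Assume that $L$ is even. If $i_0$ were injective, then \eqref{eqn:five} and Lemma \ref{lemma:deligne} would show that $\lambda$ takes the value $2$ on $\HH_2(\Mod_g(L);\Z)$, contradicting \eqref{eqn:theta}. So the kernel of $i_0$ is exactly the group of constants. The first exact sequence now follows, for all $L$, from \eqref{eqn:five} and Theorem \ref{theorem:torelli}.

The pure braid group of $\Sigma_g$ on $n$ strands has abelianization $\HH_1(\Sigma_g;\Z)^{\oplus n}$, whose $\Mod_g(L)$-coinvariants are $H_L^{\oplus n}$. The Birman exact sequence thus gives the second sequence, apart from injectivity on the left. The homomorphism in the third part of Theorem \ref{theorem:torelli} kills the boundary twist, so it descends to $\Mod_g^1(L)$. Compose it with the map that forgets all marked points but the $i^{\text{th}}$. The result takes $(v_1,\ldots,v_n)\in H_L^{\oplus n}$ to $\pm v_i\wedge\omega$. Since $v\mapsto v\wedge\omega$ is injective on $H_L$, we get injectivity. The formula for the order follows from \eqref{eqn:sato} and Theorem \ref{theorem:picard}. \qed

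\subsection{The proof of Theorem \ref{theorem:roots}}

By Theorem \ref{theorem:generators}, any integer dividing $\lambda$ divides $e^2$. This settles the case where $L$ is odd. If $4\mid L$, then $\varepsilon$ is trivial on $\Mod_g(L)$, so $\lambda=4\theta$.

Assume now that $L=2L'$ with $L'$ odd, and let $m\in\{2,4\}$. By \eqref{eqn:theta}, the class $\lambda$ is divisible by $m$ if and only if $\varepsilon$ is. Any root of $\varepsilon$ is torsion, and hence is a character of $\HH_1(\Mod_g(L);\Z)$. So $m$ divides $\lambda$ if and only if $\varepsilon$ is trivial on the $m$-torsion of this finite abelian group. The map $\HH_1(\Mod_g(L);\Z)\to\HH_1(\Mod_g(2);\Z)$ is surjective because $\Sp_{2g}(\Z/L')$ is perfect. By the order formula in Theorem \ref{theorem:abel}, it is an isomorphism on $2$-primary parts. We may therefore assume that $L=2$. Write the first exact sequence of Theorem \ref{theorem:abel} as
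$$0\longrightarrow K\longrightarrow W\longrightarrow W'\longrightarrow0,$$
and note that $2K=0$.

Let $a$ and $b$ be curves that meet once, and let $\beta$ be the boundary of a regular neighborhood of $a\cup b$. The mapping class $\rho=(T_aT_b)^3$ acts as $-1$ on the plane spanned by $a$ and $b$ and fixes its orthogonal complement. Thus $\rho\in\Mod_g(2)$, and $\varepsilon(\rho)=-1$ when $a$ and $b$ represent the first pair of the standard symplectic basis. The chain relation says that $\rho^2=T_\beta$, so
\begin{equation}
\label{eqn:double}
2[\rho]=\overline a\,\overline b\in K.
\end{equation}
Hence $4[\rho]=0$, and $\lambda$ is not divisible by $4$.

It remains to treat $m=2$. Let $W'[2]$ be the $2$-torsion of $W'$, which has dimension $2g^2+g$ by \eqref{eqn:sato}. Lifting to $W$ and doubling gives a well-defined linear map $s:W'[2]\to K$. Its kernel is the image in $W'$ of the $2$-torsion of $W$. By \eqref{eqn:double}, the image of $s$ contains $\overline a\,\overline b$ whenever $\langle a,b\rangle=1$.

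These elements span $\overline B_2$ modulo constants. Indeed, if $v$ is orthogonal to $a$ and $b$, then $\overline a\,\overline v=\overline a\,(\overline{b+v})+\overline a\,\overline b$. This gives all quadratic monomials in a symplectic basis. Taking $v=a'+b'$, where $a',b'$ is another pair in that basis, we have $\overline a\,\overline v=\overline a\,\overline{a'}+\overline a\,\overline{b'}+\overline a$. This gives the linear monomials.

So $s$ has rank at least $2g^2+g-1$, and its kernel has order at most $2$. The class of $-1$ in $W'$ is nonzero, since it survives in the abelian group $\Sp_{2g}(\Z,2)/\Sp_{2g}(\Z,4)$. It lies in the kernel of $s$ because it lifts to a hyperelliptic involution, and so it generates that kernel. We conclude that $\lambda$ is divisible by $2$ exactly when $\varepsilon(-1)=(-1)^g$ equals $1$. \qed

\end{document}
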